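# A short proof of the Gentile–Procesi theorem on periodic solutions of nonlinear PDEs in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentile and Procesi used a renormalised tree expansion to construct Gevrey periodic solutions for a class of nonlinear PDEs in any dimension. The class includes completely resonant Schrödinger and beam equations. We prove their theorem by two applications of the contraction principle and the monotonicity of eigenvalues of symmetric matrices. The main tool is a family of Gevrey algebra norms that also measure the distance to a prescribed set of frequencies. The proof gives a stretched-exponential bound for the measure of the excluded parameters.

## 1. Introduction

The main theorem of Gentile and Procesi [GP, Theorem 1] concerns equations
$$\mathbb D(\varepsilon)u=\varepsilon f(x,u,\bar u,\varepsilon^{1/N})$$
on a $D$-dimensional torus or cube. Here $\mathbb D(\varepsilon)$ is a space-time Fourier multiplier whose small eigenvalues occur in well separated clusters. The theorem says that a nondegenerate solution of the bifurcation equation, which may be infinite-dimensional, continues to a time-periodic Gevrey solution for all $\varepsilon$ in a Cantor set of density one at $0$.

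**Previous proofs.** There are three main approaches to periodic solutions of this kind.

1. *Newton and Nash–Moser schemes* are used by Craig and Wayne [CW], Bourgain [B1, B2], Berti and Bolle [BB], and Berti, Bolle and Procesi [BBP]. At each step one estimates the inverse of a truncated linearised operator and excludes parameters.
2. *Tree expansions* are used in [GP]. That proof needs a multiscale decomposition, matrix counterterms, a cancellation of resonances and Siegel–Bryuno counting lemmas.
3. *Paradifferential conjugation* is used by Delort [De] for the forced Schrödinger equation, and by Chen, Li and Gao [CLG] for the beam equation. One eliminates the nonresonant modes, paralinearises, conjugates to block-diagonal form, and runs an ordinary iteration. Alazard and Shao [AS] use paradifferential calculus to reduce classical KAM theorems to fixed point theorems.

The results of [BB, BBP, De, CLG] give Sobolev solutions. To my knowledge, the only proof of the theorem in the generality of [GP] is the original one.

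**What is new.** We give a complete proof that uses none of these techniques. The only results quoted are the contraction principle with parameters, the Fredholm alternative and the min–max principle. There are three steps.

- One contraction eliminates all modes outside the clusters, including those of the bifurcation equation. It works with the same constants in every norm of the family (5) below. This uniformity alone shows that the force exerted on a cluster by all the others is extremely small.
- That small factor absorbs the small divisors, so a second contraction solves all the cluster equations at once.
- Monotonicity of eigenvalues bounds the set of excluded parameters.

The argument also improves the statement. The excluded set has measure $O(\exp(-\varepsilon^{-c}))$, the condition on the cluster exponents is explicit, and no decay is assumed for the inverse of the linearised bifurcation operator.

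**Borrowed ideas.** Separation of singular sites and variation of eigenvalues come from [CW, B1, B2, BB, GP]. Eliminating nonresonant modes first, and paying for small divisors with a smoothing remainder, is Delort's strategy. Solving a cut-off problem for every parameter before excluding any is also done in [GP]. Strict subadditivity of $|\nu|^s$ is a standard tool in Gevrey normal forms; see for example [B3]. I have not seen the distance weights (5) used in this way.

## 2. The theorem

Put $d=D+1$. For $\nu\in\mathbb Z^d$, let $|\nu|$ be the $\ell^1$ norm and $\langle\nu\rangle=\max(1,|\nu|)$. We identify a function $u(t,x)$ on $\mathbb T^d$ with its Fourier coefficients $u_\nu$. "Support" means Fourier support, and $\Pi_\Sigma$ is the projection onto the modes in $\Sigma$. All spaces and derivatives are taken over $\mathbb R$. The scalar product is $(u,v)=\operatorname{Re}\sum u_\nu\overline{v_\nu}$.

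The equation is
$$\delta_\nu(\varepsilon)u_\nu=\varepsilon f(u,\varepsilon^{1/N})_\nu,\qquad \nu\in\mathbb Z^d, \tag{1}$$
where $N\ge1$, the $\delta_\nu$ are smooth real functions of $\varepsilon$, and
$$f(u,\eta)=\sum_{j+k\ge N+1}\eta^{j+k-N-1}a_{jk}(x)u^j\bar u^k,\qquad |\hat a_{jk}(m)|\le A_1^{j+k}e^{-A_2|m|}.$$
As in [GP] there are two cases.

- **(I)** $\sum a_{jk}v^j\bar v^k=\partial_{\bar v}H(x,v,\bar v)+g(x,\bar v)$ with $H$ real.
- **(II)** Only $k=0$ occurs, the $a_{j0}$ and $u$ are real, and $\delta_{-\nu}=\delta_\nu$.

**Boundary conditions and symmetries.** Fix a group $\Gamma$ of coordinate sign changes of $\mathbb Z^d$ that preserve $\delta$. A *multiplier* is a bounded, real, $\Gamma$-invariant sequence acting diagonally. We work in a closed real subspace $X\subset\ell^1(\mathbb Z^d)$ that is stable under multipliers and under $f(\cdot,\eta)$. In case (II) we require that $-1\in\Gamma$ and that $X$ consist of real functions.

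For periodic boundary conditions, take for $X$ all functions in case (I) and all real functions in case (II). For Dirichlet conditions on $[0,\pi]^D$, restrict to functions odd in each $x_i$ and add the spatial reflections to $\Gamma$; the parity assumptions of [GP] make this space stable. The further restrictions used in the applications of [GP] also fit this setting: real Fourier coefficients, evenness in time, and support in an affine sublattice.

Define
$$Q=\{\nu:\delta_\nu(0)=0\},\qquad P=\mathbb Z^d\setminus Q,\qquad \mathfrak O(\varepsilon)=\{\nu\in P:|\delta_\nu(\varepsilon)|<\tfrac12\}.$$
Call $\nu,\nu'$ *linked* if $|\nu-\nu'|\le\frac{C_2}{2}(|\nu|+|\nu'|)^\beta$. We assume the following for all small $\varepsilon\ge0$, with positive constants independent of $\varepsilon$.

**(H1a)** $|\delta_\nu(0)|\ge\gamma_0|\nu|^{-\tau_0}$ for $\nu\in P\setminus\{0\}$.

**(H1b)** For $\nu\ne0$, $|\partial_\varepsilon\delta_\nu|\le c_2|\nu|^{c_0}$. If also $|\delta_\nu(\varepsilon)|<\frac12$, then $|\partial_\varepsilon\delta_\nu|\ge c_1|\nu|^{c_0}$.

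**(H1c)** $|\partial_\varepsilon\delta_\nu-\partial_\varepsilon\delta_{\nu'}|\le c_3|\nu-\nu'|\langle\nu\rangle^{c_0-1}$ for linked $\nu,\nu'\in\mathfrak O(\varepsilon)$.

**(H1d)** In case (I), $|\nu-\nu'|\le|\nu+\nu'|$ for $\nu,\nu'\in\mathfrak O(\varepsilon)$.

**(H2)** For $\nu\in Q$, $\lambda_\nu(\varepsilon):=\delta_\nu(\varepsilon)/\varepsilon\ge\lambda_*$. There is $q\in X$, supported in $Q$ and with exponentially decaying coefficients, such that $\lambda_\nu(0)q_\nu=f(q,0)_\nu$ on $Q$. The linearisation of this equation at $q$ has no nonzero solution in $\Pi_QX$.

**(H3)** Every link-connected component $\Delta$ of $\mathfrak O(\varepsilon)$ satisfies $\#\Delta\le C_1\min_{\nu\in\Delta}\langle\nu\rangle^\alpha$, and $\alpha+\beta<1$.

**Theorem.** *Assume (H1)–(H3) and let $0<s\le1-\alpha-\beta$. There are $\varepsilon_0,K,c>0$ and a Cantor set $\mathfrak E\subset[0,\varepsilon_0]$ with*
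$$\operatorname{meas}([0,\varepsilon]\setminus\mathfrak E)\le K\exp(-\varepsilon^{-c})\qquad(0<\varepsilon\le\varepsilon_0), \tag{2}$$
*such that for each $\varepsilon\in\mathfrak E$ equation (1) has a solution $u\in X$ satisfying*
$$\sum_\nu e^{|\nu|^s}|u_\nu-q_\nu|\le K\big(\varepsilon^{1/N}+\rho(\varepsilon)\big), \tag{3}$$
*where*
$$\rho(\varepsilon)=\sum_{\nu\in Q}e^{|\nu|^s}|\lambda_\nu(\varepsilon)-\lambda_\nu(0)|\,|q_\nu|. \tag{4}$$
*In particular, $u$ is Gevrey of order $1/s$ in $(t,x)$.*

*One always has $\rho(\varepsilon)\to0$. If $\sup_\varepsilon|\partial_\varepsilon^2\delta_\nu|$ grows at most polynomially on the support of $q$, then $\rho(\varepsilon)=O(\varepsilon)$, and so $\sup|u-q|\le K\varepsilon^{1/N}$.*

**Comparison with the statement in [GP].** Conditions (H1a), (H1b), (H1d), (H2) and (H3) follow directly from their Hypotheses 1–3. Two conventions of [GP] need to be made explicit.

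1. Condition (H1c) is their bound $|\partial_\varepsilon\partial_\nu\delta_\nu|\le c_3|\nu|^{c_0-1}$ written for differences. This is the form in which they use it, in the proof of their Lemma 20. Imposed only at lattice points, the derivative bound would say nothing, since $\delta$ can be interpolated to be constant near each lattice point.

2. Their equations (3.4) and (4.3) use $\lambda_\nu(0)$ in place of $\lambda_\nu(\varepsilon)$, so $\rho$ does not appear in their statement. The growth condition in our theorem holds whenever $q$ is a trigonometric polynomial, as in all their applications. It also holds for every differential operator with coefficients smooth in $\varepsilon$. Some such condition is needed for the rate $\varepsilon^{1/N}$, as the Appendix shows. Existence, regularity and the measure estimate need none.

Below, $K$ and $c$ are positive constants that depend only on the data and on $s$. They may change from line to line.

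## 3. Distance weights and the first contraction

For any set $\Sigma\subset\mathbb Z^d$ define
$$w_\Sigma(\nu)=|\nu|^s+(1-s)\operatorname{dist}\big(\nu,\{0\}\cup\Sigma\cup(-\Sigma)\big)^s,\qquad \|u\|_\Sigma=\sum_\nu e^{w_\Sigma(\nu)}|u_\nu|. \tag{5}$$
Let $X_\Sigma=\{u\in X:\|u\|_\Sigma<\infty\}$. For $\Sigma=\mathbb Z^d$ we write $\|u\|=\sum e^{|\nu|^s}|u_\nu|$. Note that $|\nu|^s\le w_\Sigma(\nu)\le2|\nu|^s$, and that
$$\|u\|_\Sigma=\|u\|\quad\text{if $u$ is supported in }\Sigma. \tag{6}$$

**Lemma 1.** *For every $\Sigma$, $\|uv\|_\Sigma\le\|u\|_\Sigma\|v\|_\Sigma$ and $\|\bar u\|_\Sigma=\|u\|_\Sigma$.*

*Proof.* The weight is even, so it suffices to prove that it is subadditive. Let $|b|\le|a|$. By concavity, $|a+b|^s\le|a|^s+s|b|^s$. Also $\operatorname{dist}(a+b,\cdot)^s\le\operatorname{dist}(a,\cdot)^s+|b|^s$. Hence
$$w_\Sigma(a+b)\le w_\Sigma(a)+|b|^s\le w_\Sigma(a)+w_\Sigma(b).\qquad∎$$

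We have $\|q\|_\Sigma\le K$ and $\|a_{jk}\|_\Sigma\le KA_1^{j+k}$. By Lemma 1, $f$ is therefore a smooth $X_\Sigma$-valued map for $\|u-q\|_\Sigma\le1$ and small $\eta$. Each of its derivatives is bounded independently of $\Sigma$.

The differential of $f$ in $u$ is $f'v=f_uv+f_{\bar u}\bar v$. It is symmetric for $(\cdot,\cdot)$, because $f_u$ is real in both cases (I) and (II).

Let $G^0$ be the multiplier equal to $1/\lambda_\nu(0)$ on $Q$ and to $0$ on $P$. Then $q=G^0f(q,0)$.

**Lemma 2.** *There are $r,r'>0$, independent of $\Sigma$, with the following property. Let $z\in X_\Sigma$, a multiplier $G$ and $\eta\in\mathbb R$ satisfy $\|z\|_\Sigma<r$, $|G-G^0|_\infty<r$ and $|\eta|<r$. Then*
$$u=z+Gf(u,\eta) \tag{7}$$
*has a unique solution $u=\Phi(z,G,\eta)\in X_\Sigma$ with $\|u-q\|_\Sigma\le r'$. This solution does not depend on $\Sigma$, and*
$$\|\Phi-q\|\le K\big(\|z\|+|\eta|+\|(G-G^0)f(q,0)\|\big). \tag{8}$$
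*The map $F(z,G,\eta)=f(\Phi(z,G,\eta),\eta)$ and its first two derivatives are bounded in $X_\Sigma$, independently of $\Sigma$. Its differential $F'$ in $z$ is symmetric.*

*Proof.* Put $V=f'(q,0)$ and $L=1-G^0V$. On $Q\setminus\{0\}$ we have $\lambda_\nu(0)=\partial_\varepsilon\delta_\nu(0)\ge c_1|\nu|^{c_0}$. So $G^0_\nu\to0$ at infinity, and $G^0$ is compact. By (H2), $L$ is injective on $X$. By the Fredholm alternative it is invertible on $X$ and on every $X_\Sigma$.

To bound the inverse uniformly, fix $n$ such that $\Pi_{|\nu|>n}G^0V$ has norm at most $\frac12$ on every $X_\Sigma$. From $v=Lv+G^0Vv$ we get
$$\|v\|_\Sigma\le\|Lv\|_\Sigma+\tfrac12\|v\|_\Sigma+Ke^{2n^s}\|v\|_{\ell^1}.$$
Since $\|v\|_{\ell^1}\le K\|Lv\|_{\ell^1}\le K\|Lv\|_\Sigma$, the norm of $L^{-1}$ on $X_\Sigma$ is at most $K$.

Equation (7) is the fixed point equation of
$$\Psi(u)=u-L^{-1}\big(u-z-Gf(u,\eta)\big).$$
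On the ball $\|u-q\|_\Sigma\le r'$, the differential $L^{-1}(Gf'(u,\eta)-G^0V)$ has norm at most $K(r+r')$. Moreover
$$\Psi(q)-q=L^{-1}\big(z+Gf(q,\eta)-G^0f(q,0)\big)$$
has norm at most $Kr$. Choose $r'$ small and then $r$ much smaller. Then $\Psi$ is a $\frac12$-contraction of the ball, and (8) follows from $\|\Phi-q\|\le2\|\Psi(q)-q\|$. Uniqueness for the weakest norm $\|\cdot\|$ gives independence of $\Sigma$. The fixed point is smooth in $(z,G,\eta)$, and differentiating $\Phi=\Psi(\Phi)$ twice gives the uniform bounds.

Finally, let $W=f'(\Phi,\eta)$ and $k_i=\Phi'v_i$ for $i=1,2$. Then $v_i=k_i-GWk_i$ and $F'v_i=Wk_i$. Hence
$$(F'v_1,v_2)=(Wk_1,k_2)-(Wk_1,GWk_2),$$
which is symmetric in the two indices. ∎

## 4. Singular sites

We work on one interval $I=[h,2h]$ at a time, with $h$ small. No constant depends on $h$. For $\varepsilon\in I$ put
$$S(\varepsilon)=\{\nu\in P:|\delta_\nu(\varepsilon)|<\sqrt h\},\qquad G_\nu(\varepsilon)=\begin{cases}0,&\nu\in S(\varepsilon),\\ \varepsilon/\delta_\nu(\varepsilon),&\nu\notin S(\varepsilon).\end{cases}$$
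Join two sites of $S=S(\varepsilon)$ if they are linked or lie in the same $\Gamma$-orbit. Call the connected components *blocks*, and put $p_B=\min_{\nu\in B}|\nu|$.

**Lemma 3.** *Let $B$ be a block and $p=p_B$.*

*(a) $p\ge p_*:=ch^{-1/(2\tau_0+2c_0)}$.*

*(b) $p\le|\nu|\le p+Kp^{\alpha+\beta}\le2p$ for $\nu\in B$.*

*(c) The distance from $B$ to $\{0\}\cup\pm(S\setminus B)$ is at least $cp^\beta$.*

*(d) $\partial_\varepsilon\delta_\nu(\varepsilon)$ has the same sign for all $\nu\in B$.*

*Proof.* (a) By (H1a) and (H1b), every $\nu\in P$ satisfies
$$c\langle\nu\rangle^{-\tau_0}\le|\delta_\nu(0)|\le|\delta_\nu(\varepsilon)|+K\varepsilon\langle\nu\rangle^{c_0}. \tag{9}$$
On $S$ the right side is at most $K\sqrt h\langle\nu\rangle^{c_0}$. This gives (a), so $p$ is large.

(b) Since $\Gamma$ preserves links, $B=\Gamma C$ for a link-connected set $C$. This set lies in a component $\Delta$ of $\mathfrak O(\varepsilon)$. Let $\bar p=\max_\Delta|\nu|\ge p$. By (H3), any two sites of $\Delta$ are joined by at most $C_1\bar p^\alpha$ links, each of length at most $K\bar p^\beta$. So $\bar p-p\le K\bar p^{\alpha+\beta}$. As $\bar p$ is large and $\alpha+\beta<1$, this gives $\bar p\le2p$, and then (b).

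(c) Sites $\nu\in B$ and $\nu'\in S\setminus B$ are not linked, so $|\nu-\nu'|\ge cp^\beta$. The same bound holds for $|\nu+\nu'|$: in case (I) by (H1d), and in case (II) because $-\nu'\in S\setminus B$. Also $|\nu|\ge p^\beta$.

(d) For linked sites of $B$, (H1c) gives $|\partial_\varepsilon\delta_\nu-\partial_\varepsilon\delta_{\nu'}|\le Kp^{c_0-1+\beta}<c_1p^{c_0}$. By (H1b) the signs agree. They also agree along $\Gamma$-orbits. ∎

**Lemma 4.** *For $\varepsilon\in I$ and $\nu\notin S(\varepsilon)$,*
$$|G_\nu|\le K\big(\langle\nu\rangle^{-c_0}+\sqrt h\big),\qquad |\partial_\varepsilon(\varepsilon/\delta_\nu)|\le K\big(h^{-1}+\langle\nu\rangle^{c_0}\big). \tag{10}$$
*Moreover $|G(\varepsilon)-G^0|_\infty\to0$ as $h\to0$, uniformly on $I$. The same holds for the truncations $G(\varepsilon)1_{|\nu|\le3R}$, uniformly in $R\ge p_*$.*

*Proof.* If $|\delta_\nu(\varepsilon)|\ge\sqrt h$, then $|G_\nu|\le2\sqrt h$. Otherwise $\nu\in Q$ and $0<\delta_\nu(\varepsilon)<\frac12$. If $\nu=0$, use $\lambda_0\ge\lambda_*$. If $\nu\neq0$, move the parameter a distance $\varepsilon$ in the direction in which $\delta_\nu$ decreases. By (H2), $\delta_\nu$ stays nonnegative, so by (H1b) it keeps decreasing with speed at least $c_1|\nu|^{c_0}$. Hence $\delta_\nu(\varepsilon)\ge c_1\varepsilon|\nu|^{c_0}$. This proves the first bound.

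The second bound follows from the first and the identity
$$\varepsilon\,\partial_\varepsilon(\varepsilon/\delta_\nu)=G_\nu-G_\nu^2\,\partial_\varepsilon\delta_\nu .$$
Finally, $G_\nu(\varepsilon)\to G^0_\nu$ for each fixed $\nu$, and the first bound controls all large $\nu$ uniformly. ∎

## 5. The second contraction

Let $z$ be supported in $S(\varepsilon)$, and take $G=G(\varepsilon)$ and $\eta=\varepsilon^{1/N}$. By (7), $u=\Phi(z,G,\eta)$ satisfies (1) off $S$ and equals $z$ on $S$. It remains to solve (1) on each block $B$.

Put $Y_B=\Pi_BX$ and $z_B=\Pi_Bz$, and let $\delta_B(\varepsilon)$ be multiplication by $\delta_\nu(\varepsilon)$ on $Y_B$. Define
$$b_B=\Pi_BF(z-z_B,G,\eta),\qquad M_B=\int_0^1\Pi_BF'(z-tz_B,G,\eta)\big|_{Y_B}\,dt,\qquad L_B=\delta_B(\varepsilon)-\varepsilon M_B.$$
The operators $M_B$ and $L_B$ are symmetric, and $\Pi_BF(z,G,\eta)=b_B+M_Bz_B$. So the remaining equations are exactly
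$$L_Bz_B=\varepsilon b_B\qquad\text{for every block }B. \tag{11}$$

We replace $L_B^{-1}$ by a cut-off inverse, defined through the spectral theorem. Set
$$\gamma_p=\exp(-p^{\beta s/2}),\qquad \psi_p(x)=\frac{x}{\max(x^2,\gamma_p^2)},\qquad T_B=\varepsilon\,\psi_{p_B}(L_B)\,b_B.$$
Call a quantity *negligible in $p$* if it is at most $K\exp(-cp^{\beta s})$. This property survives multiplication by fixed powers of $p$ and of $1/\gamma_p$.

In the next lemma the blocks are held fixed. The three entries of $\xi=(G,\eta,\varepsilon)$ vary independently, subject to $|G-G^0|_\infty<r$, $|\eta|<r$ and $\varepsilon\in I$. Product spaces carry the sum of the norms.

**Lemma 5.** *Let $\mathcal B$ be any family of blocks of $S(\varepsilon_1)$, for some $\varepsilon_1\in I$. Let $Z$ be the set of $z\in X$ supported in their union with $\|z\|\le r/2$.*

*For $B\in\mathcal B$, both $\|T_B\|$ and the Lipschitz constant of $T_B$ in $(z,\xi)$ are negligible in $p_B$. The map $T=\sum_{B\in\mathcal B}T_B$ is a $\frac12$-contraction of $Z$, and its fixed point is $1$-Lipschitz in $\xi$.*

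*Proof.* Let $p=p_B$.

*The gain.* Apply Lemma 2 with $\Sigma=S(\varepsilon_1)\setminus B$. Since $z-z_B$ is supported in $\Sigma$, (6) shows that
$$(z,\xi)\longmapsto F(z-z_B,G,\eta)\in X_\Sigma$$
is bounded by $K$ and is $K$-Lipschitz. By Lemma 3(c), $w_\Sigma(\nu)\ge|\nu|^s+cp^{\beta s}$ on $B$, so
$$\|\Pi_Bv\|\le e^{-cp^{\beta s}}\|v\|_\Sigma .$$
Thus $b_B$ and its Lipschitz constant are negligible in $p$.

*The loss.* By Lemma 3(b) and $s\le1-\alpha-\beta$, we have $0\le|\nu|^s-p^s\le K$ on $B$. Also $\dim Y_B\le 2\,\#B\le Kp^d$. Hence, for operators on $Y_B$, the norm induced by $\|\cdot\|$ and the Hilbert–Schmidt norm agree up to a factor $Kp^K$. By Lemma 2 and (H1b), $L_B$ is $Kp^{c_0}$-Lipschitz in $(z,\xi)$.

The function $\psi_p$ is bounded by $\gamma_p^{-1}$ and is $\gamma_p^{-2}$-Lipschitz. Let $A,A'$ be symmetric, with orthonormal eigenbases $e_i,e'_j$ and eigenvalues $\mu_i,\mu'_j$. Then
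$$\big((\psi_p(A)-\psi_p(A'))e'_j,e_i\big)=\big(\psi_p(\mu_i)-\psi_p(\mu'_j)\big)(e'_j,e_i).$$
Comparing with the same identity for $A-A'$ gives the classical inequality
$$\|\psi_p(A)-\psi_p(A')\|_{HS}\le\gamma_p^{-2}\|A-A'\|_{HS}.$$
So $\psi_p(L_B)$ and its Lipschitz constant are at most $Kp^K\gamma_p^{-2}$. Together with the gain, this proves the first assertion.

There are at most $Kp^d$ blocks with $p_B=p$, and none with $p<p_*$. Summing, $T$ and its Lipschitz constant are negligible in $p_*$. For small $h$ both are at most $\min(r/2,1/2)$, which gives the other assertions. ∎

For $\varepsilon\in I$, let $z(\varepsilon)$ be the fixed point for the family of all blocks of $S(\varepsilon)$ and the parameter
$$\xi(\varepsilon)=\big(G(\varepsilon),\varepsilon^{1/N},\varepsilon\big).$$
Call $\varepsilon$ *bad at scale $R$* if, for some block with $p_B=R$, the operator $L_B(z(\varepsilon),\xi(\varepsilon))$ has an eigenvalue in $(-\gamma_R,\gamma_R)$. Call $\varepsilon$ *good* if it is bad at no scale.

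For good $\varepsilon$ we have $\psi_{p_B}(L_B)=L_B^{-1}$ on every block. Then (11) holds, and
$$u=\Phi\big(z(\varepsilon),G(\varepsilon),\varepsilon^{1/N}\big) \tag{12}$$
solves (1).

## 6. Most parameters are good

The set $S(\varepsilon)$ jumps as $\varepsilon$ varies, so $z(\varepsilon)$ need not be continuous. We first show that at scale $R$ only the sites with $|\nu|\le3R$ matter.

Fix an integer $R\ge p_*$. Put $\tilde G(\varepsilon)=G(\varepsilon)1_{|\nu|\le3R}$ and $\tilde\xi(\varepsilon)=(\tilde G(\varepsilon),\varepsilon^{1/N},\varepsilon)$. Let $\tilde z(\varepsilon)$ be the fixed point for this parameter and for the family of blocks of $S(\varepsilon)$ with $p_B\le R$.

**Lemma 6.** *If $p_B\le R$, then $L_B(z,\xi)-L_B(\tilde z,\tilde\xi)$ is negligible in $R$.*

*Proof.* Fix $\varepsilon$ and omit $\eta$ from the notation. Let $\Sigma=\{|\nu|\le2R\}$. This set contains every block with $p_B\le R$. For $y$ supported in $\Sigma$ with $\|y\|\le r/2$, put
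$$\theta(y)=(G-\tilde G)F(y,G).$$
For $|\nu|>3R$ we have $w_\Sigma(\nu)\ge|\nu|^s+(1-s)R^s$. So by Lemma 2 and (6), $\theta(y)$ and its differential in directions supported in $\Sigma$ are negligible in $R$ for the norm $\|\cdot\|$.

The function $u=\Phi(y,G)$ satisfies $u=y+\theta(y)+\tilde Gf(u)$. By uniqueness in Lemma 2,
$$F(y,G)=F(y+\theta(y),\tilde G).$$
Since $F$ has bounded first and second derivatives, $F(y,G)-F(y,\tilde G)$ and its differential in those directions are negligible in $R$.

Consequently, for $p_B\le R$, replacing $\tilde\xi$ by $\xi$ changes $b_B(\tilde z,\cdot)$ and $M_B(\tilde z,\cdot)$ by amounts negligible in $R$. The same holds for $T_B(\tilde z,\cdot)$, because the cut-off inverse costs at most a factor $KR^K\gamma_R^{-2}$. By Lemma 5, the sum of $T_B(\tilde z,\xi)$ over the blocks with $p_B>R$ is also negligible in $R$. Hence, for the map $T$ built from all blocks,
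$$\|z-\tilde z\|\le2\|T(\tilde z,\xi)-\tilde z\|$$
is negligible in $R$. As $M_B$ is $K$-Lipschitz in $z$, the lemma follows. ∎

**Lemma 7.** *The parameters in $I$ that are bad at scale $R$ have outer measure at most $KR^{2d}\gamma_R$.*

*Proof.* The Euclidean norm of a symmetric operator on $Y_B$ is its spectral radius. It is therefore at most the operator norm induced by $\|\cdot\|$. We use this twice.

Write $\tilde L_B(\varepsilon)=\delta_B(\varepsilon)-\varepsilon\tilde M_B(\varepsilon)$ for $L_B(\tilde z(\varepsilon),\tilde\xi(\varepsilon))$. Suppose $\varepsilon$ is bad at scale $R$. By Lemma 6 and the min–max principle, some $\tilde L_B(\varepsilon)$ with $p_B=R$ has an eigenvalue in $[-2\gamma_R,2\gamma_R]$.

*Freezing the blocks.* Divide $I$ into at most $KR^{c_0}$ intervals on which each $\delta_\nu$ with $0<|\nu|\le3R$ varies by less than $\frac14$. On such an interval, $\delta_\nu$ either avoids $[-\sqrt h,\sqrt h]$ or is strictly monotone by (H1b). So it takes the values $\pm\sqrt h$ at most twice in total. After removing finitely many points, $I$ is therefore a union of at most $KR^{d+c_0}$ open intervals $J$ on which $S(\varepsilon)\cap\{|\nu|\le3R\}$ is constant.

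By Lemma 3(b), the blocks with $p_B\le R$ are exactly the components of this finite set that meet $\{|\nu|\le R\}$. They too are constant on $J$.

*Monotonicity.* By (10), $\tilde\xi$ is Lipschitz on $J$ with constant $K(h^{-1}+R^{c_0})$. By Lemmas 5 and 2, the same holds for $\tilde z$ and $\tilde M_B$, and $\tilde M_B$ is bounded by $K$. Thus $\varepsilon\tilde M_B(\varepsilon)$ has Euclidean Lipschitz constant at most
$$K(1+hR^{c_0})\le\tfrac12c_1R^{c_0},$$
because $h$ is small and $R\ge p_*$ is large.

Let $p_B=R$. By (H1b) and Lemma 3(d), the numbers $\partial_\varepsilon\delta_\nu$, $\nu\in B$, have one common sign on $J$ and modulus at least $c_1R^{c_0}$. With this sign,
$$\pm\big(\tilde L_B(\varepsilon')-\tilde L_B(\varepsilon)\big)\ge\tfrac12c_1R^{c_0}(\varepsilon'-\varepsilon)\qquad(\varepsilon<\varepsilon'\text{ in }J).$$
By min–max, each ordered eigenvalue of $\tilde L_B$ is monotone on $J$ with at least this speed. So it lies in $[-2\gamma_R,2\gamma_R]$ only on an interval of length at most $K\gamma_RR^{-c_0}$.

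The blocks with $p_B=R$ have at most $KR^d$ eigenvalues in total. Summing over these eigenvalues and over the intervals $J$ gives the bound. ∎

## 7. End of the proof

**The Cantor set.** Sum Lemma 7 over $R\ge p_*$. The bad parameters in $I$ then have outer measure at most $\exp(-h^{-c})$. Cover them and the rationals by an open set of measure at most $2\exp(-h^{-c})$. Its complement in $I$ is compact and nowhere dense, and becomes perfect after countably many points are removed.

Let $\mathfrak E$ be the union of these perfect sets over all small $h=2^{-j}$, together with $0$. It is a Cantor set, and summing over $h$ gives (2). At $\varepsilon=0$ take $u=q$. At the other points of $\mathfrak E$ take the solution (12).

**The estimate.** We apply (8) with $\eta=\varepsilon^{1/N}$. The norm $\|z(\varepsilon)\|$ is negligible in $p_*$, hence is $O(\varepsilon)$. It remains to bound $(G-G^0)f(q,0)$.

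On $P$ we have $G^0=0$. Multiplying (9) by $|G_\nu|\le K$ gives $|G_\nu|\le K\varepsilon\langle\nu\rangle^{\tau_0+c_0}$. Since $\|f(q,0)\|_\emptyset\le K$ and $w_\emptyset(\nu)=(2-s)|\nu|^s$, the sites of $P$ contribute $O(\varepsilon)$.

On $Q$ the coefficient is $(\lambda_\nu(0)-\lambda_\nu(\varepsilon))q_\nu/\lambda_\nu(\varepsilon)$. These sites contribute at most $\rho(\varepsilon)/\lambda_*$. This proves (3).

Finally, $\lambda_\nu\le K\langle\nu\rangle^{c_0}$, so $\rho(\varepsilon)\to0$ by dominated convergence. The last assertion of the theorem follows from $|\lambda_\nu(\varepsilon)-\lambda_\nu(0)|\le\varepsilon\sup|\partial_\varepsilon^2\delta_\nu|$. ∎

## Appendix. The term $\rho$ cannot be dropped in general

This example is not used in the proof. Take case (II) with periodic boundary conditions, $D=1$, $N=2$ and $\nu=(n,m)$. For small $\mu>0$ let
$$\delta_\nu(\varepsilon)=n^2+\varepsilon(1+n^2+m^2)+\int_0^\varepsilon\tanh(e^{m^2}\tau)\,d\tau,$$
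$$q=1+\mu\sum_me^{-|m|}e^{imx},\qquad f=\frac{q-q''}{q^3}\,u^3.$$
Here $Q=\{n=0\}$, $\lambda_{(0,m)}(0)=1+m^2$ and $\mathfrak O(\varepsilon)=\emptyset$. The function $q$ solves the bifurcation equation. The linearisation is a small analytic perturbation of $\operatorname{diag}(m^2-2)$, so it has an exponentially decaying inverse. Hypotheses 1–3 of [GP] hold with $c_0=2$.

Suppose a solution satisfies $\sup|u-q|\le K\sqrt\varepsilon$. The equation at $\nu=(0,m)$, $m\ne0$, then gives
$$\big(\lambda_\nu(\varepsilon)-\lambda_\nu(0)\big)q_\nu=O(m^2\sqrt\varepsilon).$$
For $m=\lceil\sqrt{\log(1/\varepsilon)}\,\rceil$ the left side is at least $c\mu e^{-m}$. This is impossible for small $\varepsilon$.
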